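\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,a4wide,enumitem}

\newcommand{\bB}{{\mathbf B}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tC}{\mathsf C}
\newcommand{\tD}{\mathsf D}
\newcommand{\tG}{\mathsf G}
\newcommand{\Cent}{{\mathrm C}}
\newcommand{\NNN}{{\mathrm N}}
\newcommand{\Z}{{\mathrm Z}}
\newcommand{\Sym}{{\mathrm S}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Irro}{\operatorname{Irr}_{2'}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\wh}{\widehat}
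\let\al=\alpha
\let\la=\lambda
\let\si=\sigma

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Odd degree characters and unipotent fixed vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{McKay conjecture, characters of odd degree, Yokonuma--Hecke algebra}
\subjclass[2020]{Primary 20C15, 20C33; Secondary 20C08}

\begin{abstract}
We give a shorter proof of the theorem of Malle and Sp\"ath that the McKay
conjecture holds for the prime~$2$. For groups of Lie type in odd
characteristic the inductive McKay condition is derived from a congruence
between the degree of a character and the dimension of its space of unipotent
fixed vectors, together with a deformation of the Hecke algebra acting on that
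space. The argument is uniform, apart from the symplectic groups over $\FF_q$
with $q\equiv3\pmod4$, which need an additional count.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
McKay observed in \cite{McK} that the number of irreducible characters of odd
degree of a finite simple group appears to be visible in the normaliser of a
Sylow $2$-subgroup. Writing $\Irro(G)$ for the set of these characters, the
statement for arbitrary groups is the following theorem of Malle and Sp\"ath
\cite{MS16}. The purpose of this paper is to give a simpler proof of it.

\begin{thmA}   \label{thm:main}
 If $P$ is a Sylow $2$-subgroup of a finite group $G$, then
 $|\Irro(G)|=|\Irro(\NNN_G(P))|$.
\end{thmA}

Isaacs, Malle and Navarro \cite{IMN} reduced the McKay conjecture to the
\emph{inductive McKay condition} on simple groups, which Cabanes and Sp\"ath
\cite{CS26} have by now established for all primes. For the prime~$2$ the main
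difficulty lies with the groups of Lie type in odd characteristic. Several
families were settled in \cite{Ma08b,CS13,CS17}, and the remaining seven in
\cite{MS16}. The proof in \cite{MS16} locates the characters of odd degree by
means of Lusztig's classification, determines the action of automorphisms on
Harish-Chandra series and on the characters of normalisers of Sylow $d$-tori,
and then checks a criterion from \cite{Sp12}. We replace all of this, and the
use of \cite{Ma08b,CS13,CS17}, by a direct proof of the following.

\begin{thmA}   \label{thm:Lie}
 Let $\bG$ be a simply connected simple algebraic group of rank at least~$2$ in
 odd characteristic, $F$ a Frobenius endomorphism, and $G=\bG^F$. Assume that
 all non-abelian simple groups of order less than $|G/\Z(G)|$ satisfy the
 inductive McKay condition for the prime~$2$. Then so does $G$.
\end{thmA}

Let $U$ be the unipotent radical of a Borel subgroup of $G$, and $N$ the
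normaliser of a maximally split torus. There are three steps.
\begin{itemize}
 \item A deformation of the Hecke algebra of $U$ matches the characters $\chi$
  having non-zero $U$-fixed vectors with the characters $\chi^*$ of $N$. We
  carry it out in an arbitrary overgroup of $G$. The conditions on
  automorphisms and on cocycles then follow formally, so no stabilisers or
  extensions have to be computed.
 \item Unless $G=\Sp_{2l}(q)$ with $q\equiv3\pmod4$, a $2$-subgroup of the torus
  acts on $U$ without non-trivial fixed points. Hence $\chi(1)$ has the same
  parity as the dimension of the $U$-fixed space. This shows at once that
  $\chi\mapsto\chi^*$ is a bijection $\Irro(G)\to\Irro(N)$.
 \item In general $N$ does not contain a Sylow $2$-normaliser. We apply the first
  two steps again to a subgroup $M$ of maximal rank that does, and compare $N$
  with $N\cap M$ by induction.
\end{itemize}

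The deformation goes back to Yokonuma \cite{Yo} and Tits; see \cite{HMW,LM} for
recent accounts. Its construction by commuting operators follows the classical
one for Iwahori--Hecke algebras \cite[Ch.~IV, \S2, Ex.~23]{Bou}. The congruence
is an instance of the orbit counting familiar from coprime action. That
characters of odd degree lie in the principal series, with symplectic
exceptions, was found in \cite{Ma07} for $q\equiv1\pmod4$ and in \cite{MS16} in
general. Subgroups of maximal rank were used as intermediate groups in
\cite{Ma08b,CS26}, and ours comes from the work of Aschbacher \cite{As}.

As in \cite{MS16}, Theorem~\ref{thm:main} depends on the classification of finite
simple groups, on a reduction theorem (we use Rossi's version \cite{Ro}), and on
earlier results for the simple groups outside Theorem~\ref{thm:Lie} and for
exceptional covering groups. These are stated in Section~\ref{sec:back}. The
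proof of Theorem~\ref{thm:Lie} makes no use of Deligne--Lusztig theory.
\medskip

\noindent{\bf Structure of the paper.}
Section~\ref{sec:back} fixes notation and recalls the reduction. The three steps
above are the subject of Sections~\ref{sec:def}, \ref{sec:odd}
and~\ref{sec:M}. The excluded symplectic groups are treated in
Section~\ref{sec:C}, and Section~\ref{sec:proof} contains the proofs of both
theorems.

\section{Background}   \label{sec:back}
\noindent
We first put the inductive McKay condition into a symmetric form, and then
introduce the groups of Lie type. Stabilisers are denoted by subscripts.

\subsection{The inductive McKay condition}
Let $G\lhd A$ be finite groups and $C:=\Cent_A(G)$. We call $X\le A$ a
\emph{supplement} if $A=GX$ and $C\le X$, and then identify $X/(X\cap G)$ with
$A/G$. Every $\chi\in\Irr(X\cap G)$ has an \emph{associated} projective
representation of $X_\chi$, that is, one which extends a representation
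affording $\chi$ and whose factor set is inflated from $(A/G)_\chi$. It is scalar
on $C$. It is unique up to similarity and multiplication by a function on
$(A/G)_\chi$, and its factor set can be chosen to take roots of unity as values,
see \cite[Ch.~5]{Na}.

\begin{defn}
 For supplements $X,X'$ we write $X\sim X'$ if there is an $A/G$-equivariant
 bijection $\Irro(X\cap G)\to\Irro(X'\cap G)$ such that corresponding characters
 have associated projective representations with the same factor set and the
 same scalars on $C$.
\end{defn}

By the uniqueness just mentioned, $\sim$ is an equivalence relation. If $X'\le X$
are supplements and $X\sim X'$ holds with respect to the pair $X\cap G\lhd X$,
then it holds with respect to $G\lhd A$, because $C\le\Cent_X(X\cap G)$.

Let $P$ be a Sylow $2$-subgroup of $G$. We say that $G$ \emph{satisfies
{\rm(iMK)}} if for every finite group $A\rhd G$ there is a subgroup
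$\NNN_A(P)\le X\le A$ with $A\sim X$, where $X\ne A$ unless $P\lhd G$. Since
$A\sim X$ says that corresponding character triples are related by the order
$\ge_c$ of \cite[Def.~10.14]{Na}, this is \cite[Conj.~A]{Ro} for the prime~$2$.
A simple group satisfies the \emph{inductive McKay condition} for the prime~$2$
if its universal covering group satisfies (iMK).

\begin{thm}[{Rossi \cite[Thm.~B]{Ro}}]   \label{thm:Rossi}
 Suppose that all non-abelian simple groups involved in $G$ satisfy the
 inductive McKay condition for the prime~$2$. Then $A\sim\NNN_A(P)$ for every
 finite group $A\rhd G$.
\end{thm}

The conclusion in \cite{Ro} is that $G$ satisfies (iMK); the form above follows
by iteration. We also quote the following cases, all of which precede
\cite{MS16}.

\begin{thm}   \label{thm:known}
 A non-abelian simple group $S$ satisfies the inductive McKay condition for the
 prime~$2$ in each of the following cases:
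 \begin{enumerate}[label=\rm(\alph*)]
  \item $S$ is alternating, sporadic or the Tits group \cite{Ma08};
  \item $S$ is of Lie type in characteristic~$2$ \cite[Thm.~1.1]{Sp12};
  \item $S$ is $\PSL_2(q)$ or ${}^2\tG_2(q)$ \cite[\S\S15--17]{IMN};
  \item $S=G/\Z(G)$, where $G=\bG^F$ is as in Theorem~\ref{thm:Lie} and
   satisfies {\rm(iMK)}.
 \end{enumerate}
\end{thm}

In (d) the group $G$ is the universal covering group of $S$, except when $S$ is
$\operatorname{PSU}_4(3)$, $\Omega_7(3)$ or $\tG_2(3)$. The condition may be
checked separately for each cyclic quotient of the Schur multiplier
\cite[\S10]{IMN}, and the additional quotients occurring for these three groups
are dealt with in \cite[Thm.~1.1]{Ma08}.

\subsection{Groups of Lie type}   \label{ssec:Lie}
Let $\bG$, $F$ and $G$ be as in Theorem~\ref{thm:Lie}, with $F$ defining an
$\FF_q$-structure and $q$ a power of the odd prime~$p$. The group $G$ is
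quasi-simple. Fix an $F$-stable maximal torus $\bT$ in an $F$-stable Borel
subgroup $\bB=\bU\bT$, with root system $\Phi$, root subgroups $\bU_\al$ and
coroots $\al^\vee$. Put $T:=\bT^F$, $U:=\bU^F$ and $N:=\NNN_G(\bT)$. We regard type
$\mathsf B_2$ as $\tC_2$.

Every automorphism of $G$ is induced by a bijective endomorphism of $\bG$
commuting with $F$, which is unique up to powers of $F$, see \cite[\S2.5]{GLS}.
So any finite group $A\rhd G$ acts on the set of closed $F$-stable subgroups of
$\bG$, with $\Cent_A(G)$ acting trivially.

\section{A deformation of the principal series}   \label{sec:def}
\noindent
In this section, whose notation is independent of~\ref{ssec:Lie}, $K$ is a finite
reductive group with its usual split $BN$-pair, $B=U\rtimes T$ and $T=B\cap N$.
We consider a finite group $X$ such that
\begin{equation}   \label{eq:hyp}
 K\lhd X=KH,\quad\text{where $H$ normalises $B$ and $N$, and $H\cap K=T$.}
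\end{equation}
Put $Y:=NH$. The length function of $N/T$ extends to $Y$ by $\ell(nh):=\ell(nT)$
for $n\in N$, $h\in H$. Let $e:=|U|^{-1}\sum_{u\in U}u$.

\subsection{The generic algebra}
By the Bruhat decomposition $X$ is the disjoint union of the $UyU$ with $y\in Y$.
So the elements $t_y:=|U:U\cap U^y|^{1/2}\,eye$ form a basis of $e\CC Xe$. The
standard properties of double cosets give
\begin{align}
 t_xt_y&=t_{xy}&&\text{if }\ell(xy)=\ell(x)+\ell(y),\label{eq:add}\\
 t_nt_{n^{-1}}&\in t_1+\textstyle\sum_{m\in Tn}\CC\, t_m
  &&\text{if }n\in N,\ \ell(n)=1.\label{eq:quad}
\end{align}
For \eqref{eq:quad}, note that $nun^{-1}$ lies in $U$ for $u\in U\cap U^n$, and in
$BnB$ for all other $u\in U$.

\begin{prop}   \label{prop:generic}
 Let $v$ be an indeterminate. The free $\CC[v]$-module with basis $Y$ has an
 associative product $*$ with $x*y=xy$ whenever $\ell(xy)=\ell(x)+\ell(y)$, such
 that the resulting algebra $\cH_X$ specialises to $\CC Y$ at $v=0$ and, via
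 $y\mapsto t_y$, to $e\CC Xe$ at $v=1$. For $K\le M\le X$ the span of $M\cap Y$
 is the algebra $\cH_M$.
\end{prop}

\begin{proof}
Identify $e\CC Xe$ with the vector space $\CC Y$ via $t_y\mapsto y$, and let
$\Gamma:=H\cup\{n\in N\mid\ell(n)=1\}$. If $g\in\Gamma$ and $\ell(gy)<\ell(y)$,
then $t_y=t_{g^{-1}}t_{gy}$. So by \eqref{eq:add} and \eqref{eq:quad}, and by
symmetry, left and right multiplication by $t_g$ have the form
$y\mapsto gy+\la_g(y)$ and $y\mapsto yg+\rho_g(y)$, where
\[\la_g(y)=\begin{cases}a_gy&\text{if }\ell(gy)<\ell(y),\\
   0&\text{otherwise,}\end{cases}\qquad
  \rho_g(y)=\begin{cases}yb_g&\text{if }\ell(yg)<\ell(y),\\
   0&\text{otherwise,}\end{cases}\]
for certain $a_g,b_g\in\CC T$. The two inequalities depend only on the coset
$Ty=yT$. Therefore $\la_g$ commutes with $\rho_{g'}$ for all $g,g'\in\Gamma$.

Now define $\CC[v]$-linear operators by $L_g(y):=gy+v\la_g(y)$ and
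$R_g(y):=yg+v\rho_g(y)$. The commutator $L_gR_{g'}-R_{g'}L_g$ has degree at
most~$1$ in $v$, by what we just saw. It vanishes at $v=0$ and at $v=1$, since
$\CC Y$ and $e\CC Xe$ are associative. Hence it is zero.

Every $y\in Y$ is a product $g_1\cdots g_k$ of elements of $\Gamma$ with
$\ell(y)=\sum_i\ell(g_i)$, and then
\[L_{g_1}\cdots L_{g_k}(1)=y=R_{g_k}\cdots R_{g_1}(1).\]
Consider the map $a\mapsto a(1)$ on the $\CC[v]$-algebra generated by the $L_g$.
It is onto the span of $Y$ by the first equality. It is injective by the second,
as $a$ commutes with all $R_g$. Transporting the product along this map gives
$y*z=L_{g_1}\cdots L_{g_k}(z)$, from which all assertions follow.
\end{proof}

\subsection{The character correspondence}
For $K\le M\le X$ let $\Irr(M\mid 1_U)$ be the set of $\chi\in\Irr(M)$ with
$\chi(e)\ne0$. Restriction identifies it with the set of irreducible characters
of the semisimple algebra $e\CC Me$.

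Let $\KK$ be an algebraic closure of $\CC(v)$. Fix once and for all
$\CC$-algebra homomorphisms $f_0,f_1$ from the integral closure of $\CC[v]$ in
$\KK$ to $\CC$, with $f_i(v)=i$. Both specialisations of $\cH_M$ are semisimple.
So by Tits' deformation theorem \cite[\S68A]{CR}, the algebra $\KK\cH_M$ is
semisimple, its irreducible characters $\phi$ take integral values on $\cH_M$,
and $\phi\mapsto f_i\circ\phi$ is a bijection onto the irreducible characters of
the specialisation at $v=i$. We obtain a bijection
\[\Irr(M\mid 1_U)\longrightarrow\Irr(M\cap Y),\quad\chi\longmapsto\chi^*,
  \qquad\text{where }\chi(t_y)=f_1(\phi(y)),\ \ \chi^*(y)=f_0(\phi(y)).\]

\begin{thm}   \label{thm:def}
 Let $K\le M\lhd X$ and $\chi\in\Irr(M\mid1_U)$.
 \begin{enumerate}[label=\rm(\arabic*)]
  \item We have $\chi^*(h)=\chi(eh)$ for $h\in M\cap H$. In particular
   $\chi^*(1)=\langle\chi|_U,1_U\rangle$.
  \item The bijection $\chi\mapsto\chi^*$ is $H$-equivariant.
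  \item There are projective representations of $X_\chi$ and $Y_\chi$ associated
   with $\chi$ and $\chi^*$ which have the same factor set on
   $X_\chi/M=Y_\chi/(M\cap Y)$ and the same scalars on $\Cent_H(M)$.
 \end{enumerate}
\end{thm}

\begin{proof}
(1) The element $h$ is a unit of finite order in $\cH_M$. So $\phi(h)$ is a sum of
roots of unity, and is fixed by $f_0$ and $f_1$.

(2) For $h\in H$ the map $y\mapsto y^h=h^{-1}*y*h$ is an automorphism of $\cH_M$,
and it specialises to conjugation by $h$ at $v=0$ and at $v=1$.

(3) Let $\cP$ be a projective representation of $X_\chi$ associated with $\chi$
whose factor set $\omega$ takes values in a finite group
$\Omega\le\CC^\times$. As in \cite[Ch.~5]{Na} form the central extension
$\wh X:=X_\chi\times\Omega$ with multiplication
$(x,a)(y,b)=(xy,\omega(x,y)ab)$. It contains $M=M\times1$ as a normal subgroup,
and $(x,a)\mapsto a\cP(x)$ is a representation whose character $\wh\chi$
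extends~$\chi$. Hypothesis \eqref{eq:hyp} holds for $\wh X$ and the preimage
$\wh H$ of $H_\chi$. So we have a character $\wh\chi^*$ of the preimage $\wh Y$
of $Y_\chi$.

Let $\wh\phi$ be the character of $\KK\cH_{\wh X}$ belonging to $\wh\chi$. Its
restriction to $\KK\cH_M$ is a sum of irreducible characters which $f_1$ maps to
the irreducible character given by $\chi$. So this restriction is $\phi$, and
applying $f_0$ shows that $\wh\chi^*$ extends $\chi^*$.

For $c\in\Cent_H(M)$ and $a\in\Omega$, the element $(c,a)\in\wh H$ acts as a
scalar in the representation affording $\wh\chi$. By (1), applied to $\wh X$, it
acts as the same scalar in a representation $\mathcal R$ affording $\wh\chi^*$.
Taking $c=1$ shows that $y\mapsto\mathcal R(y,1)$ has factor set $\omega$, and
taking $a=1$ shows that it has the same scalars as $\cP$ on $\Cent_H(M)$.
\end{proof}

\section{Characters of odd degree}   \label{sec:odd}
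\noindent
We return to the notation of~\ref{ssec:Lie}, and show that the correspondence of
Theorem~\ref{thm:def} accounts for all characters of odd degree.

\begin{lem}   \label{lem:parity}
 Let a $2$-group $E$ act on a group $V$ of odd order with $\Cent_V(E)=1$. Then
 every character $\chi$ of $V\rtimes E$ satisfies
 $\chi(1)\equiv\langle\chi|_V,1_V\rangle\pmod2$.
\end{lem}

\begin{proof}
The $E$-orbits on $V\setminus\{1\}$ have even length and $\chi$ is constant on
each of them. So $|V|\langle\chi|_V,1_V\rangle-\chi(1)=\sum_{u\ne1}\chi(u)$ is
twice an algebraic integer.
\end{proof}

\begin{lem}   \label{lem:fpf}
 Let $E$ be the Sylow $2$-subgroup of $T$. Then $\Cent_U(E)=1$, unless
 $G=\Sp_{2l}(q)$ with $q\equiv3\pmod4$.
\end{lem}

\begin{proof}
It suffices to show that $\al(T)$ has even order for every $\al\in\Phi$. If $\al$
is long in type $\tC_l$, then $\al(\al^\vee(t))=t^2$ for $t\in\FF_q^\times$, which
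settles the case $q\equiv1\pmod4$. Assume now that $\al$ is not such a root.

Let $\beta=\beta_0,\ldots,\beta_{k-1}$ be an $F$-orbit of simple roots. For
$t\in\FF_{q^k}^\times$ the element $\prod_i\beta_i^\vee(t^{q^i})$ lies in $T$, and
$\al$ maps it to $t^m$ with $m=\sum_iq^i\langle\al,\beta_i^\vee\rangle$. So we need
a $\beta$ for which the $2$-part of $q^k-1$ does not divide $m$. By our assumption
$\al$ is not twice a weight, so we can choose $\beta$ with
$\langle\al,\beta^\vee\rangle$ odd. If $k=1$, then $m$ is odd. If $k=2$, then
$\Phi$ is simply laced, so $m$ is odd or $m=\pm q\pm1$. Finally, in type
${}^3\tD_4$ we may conjugate $\al$ by $N$ to a simple root and take $\beta$
adjacent to it. Then $m=-1$ or $m=-(1+q+q^2)$, which is odd.
\end{proof}

\begin{thm}   \label{thm:torus}
 Assume that $G$ is not $\Sp_{2l}(q)$ with $q\equiv3\pmod4$, and let $G\lhd A$.
 Let $\bK\le\bG$ be a connected reductive $F$-stable subgroup containing $\bT$,
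 and $X$ a supplement which stabilises $\bK$ and contains $\bK^F$. Then $X_\bT$
 is a supplement and $X\sim X_\bT$.
\end{thm}

\begin{proof}
Put $K:=\bK^F$, $M:=X\cap G$, and let $H$ be the stabiliser in $X$ of the pair
$(\bT,\bB\cap\bK)$. All $F$-stable pairs of a maximal torus and a Borel subgroup
of $\bK$ containing it are $K$-conjugate. So \eqref{eq:hyp} holds, with
$Y=X_\bT$ and $\Cent_A(G)\le\Cent_H(M)$. By Lemmas~\ref{lem:parity}
and~\ref{lem:fpf} every $\chi\in\Irr(M)$ satisfies
\[\chi(1)\equiv\langle\chi|_{U\cap K},1_{U\cap K}\rangle\pmod2.\]
Thus $\Irro(M)\subseteq\Irr(M\mid1_{U\cap K})$, and by Theorem~\ref{thm:def}(1)
the map $\chi\mapsto\chi^*$ preserves the parity of degrees. It therefore
restricts to a bijection $\Irro(M)\to\Irro(M\cap Y)$, which has the required
properties by Theorem~\ref{thm:def}(2) and~(3).
\end{proof}

\section{An intermediate subgroup}   \label{sec:M}
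\noindent
Here we construct a proper subgroup of $G$ which contains Sylow $2$-normalisers
both of $G$ and of $N$.

Let $\Phi_0$ be the set of long roots $\al$ for which $\bU_\al$ is $F$-stable; in
simply laced types all roots count as long. For $\al\in\Phi_0$ put
$\bJ_\al:=\langle\bU_\al,\bU_{-\al}\rangle$ and $J_\al:=\bJ_\al^F\cong\SL_2(q)$. The
$G$-conjugates of the $J_\al$ are the \emph{fundamental subgroups} of $G$. For a
Sylow $2$-subgroup $P$ of $G$ let $\cJ(P)$ be the set of fundamental subgroups
$J$ such that $P\cap J$ is a Sylow $2$-subgroup of $J$. We use the following
classical fact, see \cite{As} or \cite[Thm.~4.10.6]{GLS}.

\begin{thm}[Aschbacher]   \label{thm:Asch}
 Distinct members of $\cJ(P)$ centralise each other.
\end{thm}

Conversely, by Sylow's theorem any set of pairwise commuting fundamental
subgroups is contained in some $\cJ(P)$. So $\cJ(P)$ has the largest size among
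such sets.

\begin{prop}   \label{prop:Z}
 There are a subgroup $Z\le T$ and Sylow $2$-subgroups $P$ of $G$ and $Q$ of $N$
 such that $\NNN_N(Q)\le\NNN_G(Z)<G$, and $\NNN_A(P)\le\NNN_A(Z)$ whenever
 $G\lhd A$.
\end{prop}

\begin{proof}
Let $\al\in\Phi_0$. An element of $\bG$ centralising a non-trivial element of
$\bU_\al$ centralises $\bU_\al$; to see this, conjugate $\al$ to the highest root
and use the Bruhat decomposition. Hence $\Cent_\bG(J_\al)=\Cent_\bG(\bJ_\al)$.
Moreover, if $\beta\in\Phi$ is orthogonal to the long root $\al$, then
$\beta\pm\al\notin\Phi$, so $\bU_\beta$ centralises $\bJ_\al$. Hence the centraliser
of the image of $\al^\vee$, being generated by $\bT$ and these $\bU_\beta$,
normalises $\bJ_\al$.

Write the members of $\cJ(P)$ as $J_{\al_i}^{g_i}$ with $g_i\in G$. By
Theorem~\ref{thm:Asch} and the first observation the groups $\bJ_{\al_i}^{g_i}$
commute pairwise. So the images of the cocharacters $(\al_i^\vee)^{g_i}$ generate
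an $\FF_q$-split torus. After replacing $P$ by a $G$-conjugate, this torus lies in
$\bT$. By the second observation $\bT$ then normalises each $\bJ_{\al_i}^{g_i}$,
and so also the subgroups $\bU_{\pm\al_i}^{g_i}$, which are thus $F$-stable long
root subgroups for $\bT$. This shows that
\[\cJ(P)=\{J_\al\mid\al\in\Sigma\},\]
where $\Sigma=-\Sigma\subseteq\Phi_0$ and any two non-proportional roots in
$\Sigma$ are orthogonal.

Let $Z\le T$ be generated by the central involutions $\al^\vee(-1)$ of the members
of $\cJ(P)$. As the rank is at least~$2$, for $\al\in\Sigma$ there is a root
$\beta$ with $\langle\beta,\al^\vee\rangle=\pm1$. So $Z$ is abelian and not
central, whence $\NNN_G(Z)<G$. Outside type $\tG_2$ all automorphisms of $G$
permute the fundamental subgroups, so $\NNN_A(P)$ normalises $Z$. In type $\tG_2$
the same holds because there $Z=\Z(P)$, of order~$2$.

The reflections $s_\al$ with $\al\in\Sigma$ generate a $2$-subgroup of $N/T$. Choose
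$Q$ such that $QT/T$ contains it, and let
$\Sigma':=\{\al\in\Phi_0\mid s_\al\in QT/T\}\supseteq\Sigma$. The reflections in two
long roots which are neither proportional nor orthogonal have a product of
order~$3$. So the groups $J_\al$ with $\al\in\Sigma'$ commute pairwise, and
$\Sigma'=\Sigma$ by the maximality of $\cJ(P)$. Therefore $\NNN_N(Q)$ permutes
$\Sigma$ and normalises $Z$.
\end{proof}

\section{Symplectic groups}   \label{sec:C}
\noindent
In this section $G=\Sp_{2l}(q)$ with $l\ge2$ and $q\equiv3\pmod4$. The outer
automorphism group is cyclic here, so it will be enough to count orbits.

Let $D:=\langle\delta\rangle\times\langle\si\rangle$, where $\delta$ is conjugation
by the matrix acting as $\operatorname{diag}(1,-1)$ on each of the $l$ standard
hyperbolic planes, and $\si$ raises matrix entries to the $p$th power. As $q$ is an
odd power of $p$, the order of $\si$ is odd. Thus $D$ is cyclic, and it maps
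isomorphically onto $\operatorname{Out}(G)$. In Proposition~\ref{prop:Z} we have
$Z=\{\pm1\}^l$, so
\[M:=\NNN_G(Z)=\SL_2(q)\wr\Sym_l,\qquad N=N_0\wr\Sym_l,\qquad T=T_0^l,\]
with $N_0$ and $T_0$ the groups of monomial and of diagonal matrices in
$\SL_2(q)$.

\subsection{The local side}   \label{ssec:local}
The characters of odd degree of $\SL_2(q)$ are the trivial and the Steinberg
character, and two cuspidal characters $\xi_1,\xi_2$ of degree $(q-1)/2$. Those
of $N_0$ are the four characters of $N_0/T_0^2$, a cyclic group of order~$4$. Two
of these are trivial on $T_0$; call the other two $\kappa_1,\kappa_2$. In both
cases $\si$ fixes all four characters, while $\delta$ fixes the first two and
interchanges the last two.

For a finite group $R$, the set $\Irro(R\wr\Sym_l)$ is naturally parametrised by
the families of partitions $(\mu_\theta)_{\theta\in\Irro(R)}$ of total size $l$
such that each $\mu_\theta$ labels a character of odd degree and
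$l!/\prod_\theta|\mu_\theta|!$ is odd. Hence
\begin{equation}   \label{eq:MN}
 \Irro(M)\cong\Irro(N)\quad\text{as $D$-sets, with $\si$ acting trivially.}
\end{equation}

Suppose that $l$ is odd, and put $N':=N_0\wr\Sym_{l-1}$, $T':=T_0^{l-1}$ and
$b:=|\Irro(N')|$. The multinomial coefficient above is odd exactly when the
$|\mu_\theta|$ have no binary digit $1$ in common. In particular exactly one
$|\mu_\theta|$ is odd. Since $|\Irro(\Sym_{2k+1})|=|\Irro(\Sym_{2k})|$ by \cite{Mac},
each choice of this $\theta$ accounts for $b$ characters of $N$. Let
$\mathcal N\subseteq\Irro(N)$ be the set of those for which it is $\kappa_1$ or
$\kappa_2$. Then $\mathcal N$ consists of $b$ orbits of length~$2$ under $D$.

\subsection{The global side}
If $l$ is even put $V:=U$. If $l$ is odd let $V$ be the unipotent radical of the
standard parabolic subgroup with Levi subgroup $L:=T'\times\SL_2(q)$.

\begin{lem}   \label{lem:parityC}
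 Every $\chi\in\Irr(G)$ satisfies
 $\chi(1)\equiv\langle\chi|_V,1_V\rangle\pmod2$.
\end{lem}

\begin{proof}
Write $l=2k+\epsilon$ with $\epsilon\in\{0,1\}$. Let $V_2$ be the unipotent radical
of the standard parabolic subgroup with Levi subgroup
$\GL_2(q)^k\times\Sp_{2\epsilon}(q)$. Then $V=V_2\rtimes V_1$, where $V_1$ is the
product of the upper unitriangular subgroups of the factors $\GL_2(q)$.

Let $\zeta$ generate the Sylow $2$-subgroup of $\FF_{q^2}^\times$, let
$g\in\GL_2(q)$ have eigenvalues $\zeta,\zeta^q$, and put $E_2:=\langle g\rangle^k$.
Diagonalise $E_2$ in the algebraic Levi subgroup. Each root occurring in the
radical then takes one of the values $\zeta,\zeta^q,\zeta^2,\zeta^{2q},\zeta^{q+1}$
on one of the $k$ generators. None of these values is~$1$, so
$\Cent_{V_2}(E_2)=1$. Also, the diagonal matrices with entries $\pm1$ fix no
non-trivial element of $V_1$. Now apply Lemma~\ref{lem:parity} first to $V_2$, and
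then to $V_1$ acting on the $V_2$-fixed space.
\end{proof}

\begin{prop}   \label{prop:C}
 The $D$-sets $\Irro(G)$ and $\Irro(N)$ are isomorphic.
\end{prop}

\begin{proof}
Theorem~\ref{thm:def}, applied to $G\lhd G\rtimes D$, gives a $D$-equivariant
bijection $\chi\mapsto\chi^*$ from the principal series $\Irr(G\mid1_U)$ onto
$\Irr(N)$. If $l$ is even, we are done by Lemma~\ref{lem:parityC}. So let $l$ be
odd, and write $\chi^V$ for the character of $L$ on the $V$-fixed space of $\chi$.

First let $\chi$ lie in the principal series. Then so do the constituents of
$\chi^V$. In the principal series of $\SL_2(q)$, the trivial and the Steinberg
character have odd degree and a one-dimensional space of vectors fixed by a Borel
subgroup. The other characters have even degree and no such vectors. Regarding
$T_0$ as the last factor of $T$, Lemma~\ref{lem:parityC} and
Theorem~\ref{thm:def}(1) thus give
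\[\chi(1)\equiv\chi^V(1)\equiv\langle\chi^*|_{T_0},1_{T_0}\rangle
  =j\chi^*(1)/l\pmod2,\]
where $j$ is the number of trivial components of a constituent of $\chi^*|_T$. The
last equality holds because $N$ permutes the $l$ factors of $T$ transitively. If
$\chi^*$ has odd degree and label $(\mu_\theta)$, then
$j=l-|\mu_{\kappa_1}|-|\mu_{\kappa_2}|$. Hence $\chi(1)$ is odd if and only if
$\chi^*\in\Irro(N)\setminus\mathcal N$.

It remains to show that the characters of odd degree outside the principal series
form $b$ orbits of length~$2$ under $D$. Such a character $\chi$ has $\chi^V\ne0$,
so it lies in the Harish-Chandra series of a cuspidal character $\la\otimes\xi$ of
$L$. The normaliser of the algebraic Levi subgroup in $G$ is $N'\times\SL_2(q)$.
As $N_0/T_0$ is cyclic, $\la$ extends to its stabiliser $N'_\la$ in the wreath
product $N'$. By the theorem of Howlett and Lehrer \cite{HL}, see also
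\cite[Ch.~10]{Ca}, the series is therefore parametrised by the
$\eta\in\Irr(N'_\la/T')$, with $\chi_\eta$ occurring $\eta(1)$ times in the
Harish-Chandra induced character. By reciprocity
\[\chi_\eta^V(1)=|N':N'_\la|\,\eta(1)\,\xi(1).\]
The numbers $|N':N'_\la|\,\eta(1)$ are the degrees of the characters of $N'$ above
$\la$. So Lemma~\ref{lem:parityC} yields exactly $b$ characters of odd degree for
each of $\xi=\xi_1,\xi_2$, and no others. The two families are interchanged by
$\delta$.

Finally we show that $\si$ fixes these characters. Since $|N':N'_\la|$ is odd,
$\la$ is fixed by the central element $-1$ of the Weyl group $N'/T'$. So $\la^2=1$,
and $\si$ fixes $\la\otimes\xi$. Let $e'$ be the product of
$|V|^{-1}\sum_{u\in V}u$ with the central idempotent of $\la\otimes\xi$ in $\CC L$.
By the Bruhat decomposition and cuspidality, $e'\CC Ge'=\mathcal E\cdot\CC Le'$,
where $\mathcal E$ is spanned by the $e'we'$ with $w\in N'_\la$ having entries in
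$\{0,\pm1\}$. The space $\mathcal E$ centralises the full matrix algebra $\CC Le'$,
and so is its whole centraliser in $e'\CC Ge'$. Thus the centre of $e'\CC Ge'$
lies in $\mathcal E$, which $\si$ fixes pointwise. Hence $\si$ fixes every
character in the series.
\end{proof}

\section{The McKay conjecture for the prime $2$}   \label{sec:proof}
\noindent
We now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:Lie}]
Let $G\lhd A$ and $C:=\Cent_A(G)$. Take $Z,P,Q$ from Proposition~\ref{prop:Z} and
put $X:=\NNN_A(Z)$, $M:=X\cap G$. Then $\NNN_A(P)\le X<A$, so it suffices to prove
$A\sim X$.

Suppose first that $G=\Sp_{2l}(q)$ with $q\equiv3\pmod4$. By \eqref{eq:MN} and
Proposition~\ref{prop:C} there is a $D$-equivariant, and hence $X$-equivariant,
bijection $\Irro(G)\to\Irro(M)$. The group $G\cap C=\{\pm1\}$ lies in the derived
subgroups of $G$ and of $M$. Taking determinants shows that all these characters
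are trivial on it. We may thus view them as characters of $GC/C$ and $MC/C$, and
they extend to their stabilisers because $A/GC\cong X/MC$ is cyclic. The
extensions give associated projective representations with trivial factor sets
which are trivial on $C$. Hence $A\sim X$.

In all other cases we apply Theorem~\ref{thm:torus} twice, with $\bK=\bG$ and with
the connected reductive group $\bK=\Cent_\bG^\circ(Z)\ge\bT$. This gives
\[A\sim A_\bT\qquad\text{and}\qquad X\sim X_\bT.\]
We have $A_\bT\cap G=N$ and $X_\bT\cap G=N\cap M\ge\NNN_N(Q)$. All non-abelian
simple groups involved in $N$ have order less than $|G/\Z(G)|$. So
Theorem~\ref{thm:Rossi} applies to $N\lhd A_\bT$ and to $N\cap M\lhd X_\bT$, and
yields
\[A_\bT\sim\NNN_{A_\bT}(Q)\qquad\text{and}\qquad X_\bT\sim\NNN_{X_\bT}(Q).\]
The supplements $\NNN_{X_\bT}(Q)\le\NNN_{A_\bT}(Q)$ both meet $G$ in $\NNN_N(Q)$, so
they are equal. Therefore $A\sim X$.
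\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on the order that every non-abelian simple group $S$
satisfies the inductive McKay condition for the prime~$2$. By the classification
of finite simple groups, either $S$ is covered by
Theorem~\ref{thm:known}(a)--(c), or $S=\bG^F/\Z(\bG^F)$ with $\bG$ simply
connected of rank at least~$2$ in odd characteristic. In the second case $\bG^F$
satisfies (iMK) by Theorem~\ref{thm:Lie} and the induction hypothesis, and
Theorem~\ref{thm:known}(d) applies. Now for an arbitrary finite group $G$,
Theorem~\ref{thm:Rossi} with $A=G$ provides a bijection
$\Irro(G)\to\Irro(\NNN_G(P))$.
\end{proof}

\end{document}
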